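\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{centernot}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rbto}{\xrightarrow{\mathrm{rb}}}
\newcommand{\nrbto}{\mathrel{\centernot{\xrightarrow{\mathrm{rb}}}}}
\newcommand{\prb}[1]{p^{\mathrm{rb}}_{#1}}
\let\setminus=\smallsetminus

\begin{document}

\title{A short proof of the anti-Ramsey threshold for complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Write $G\rbto H$ if no proper edge-colouring of $G$ avoids a rainbow
  copy of $H$. Kohayakawa, Mota, Parczyk and Schnitzer showed that the
  threshold for $G(n,p)\rbto K_k$ is $n^{-2/(k+1)}$ when $k\ge5$ and
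  $n^{-7/15}$ when $k=4$. We give a short proof of their theorem, in
  which the lower bound for $k\ge5$ covers every
  $p\le\frac15n^{-2/(k+1)}$. The main step is to colour graphs of
  maximum average degree at most $k+1$. This is done by an induction
  that carries a set of edges which must stay uncoloured, and counts
  each of them twice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G(n,p)$ be the binomial random graph. An event holds \emph{with
high probability} if its probability tends to $1$ as $n\to\infty$, and
$a\ll b$ means that $a/b\to0$. A function $\hat p=\hat p(n)$ is a
\emph{threshold} for an increasing graph property if, with high
probability, $G(n,p)$ lacks the property when $p\ll\hat p$ and has it
when $p\gg\hat p$. For a graph $H$ with $|H|$ vertices and $e(H)$
edges, the \emph{maximum density} and the \emph{maximum $2$-density}
are
\[
  m(H)=\max_{H'\subseteq H,\ |H'|\ge1}\frac{e(H')}{|H'|}
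  \qquad\text{and}\qquad
  m^{(2)}(H)=\max_{H'\subseteq H,\ |H'|\ge3}\frac{e(H')-1}{|H'|-2}.
\]
In particular, $m^{(2)}(K_k)=(k+1)/2$. R\"odl and
Ruci\'nski~\cite{RR} proved that, unless $H$ is a star forest,
$n^{-1/m^{(2)}(H)}$ is the threshold for every $2$-colouring of the
edges to contain a monochromatic copy of $H$.

Our subject is the rainbow counterpart of this property. A subgraph is
\emph{rainbow} if its edges have pairwise distinct colours. We write
$G\rbto H$ if a rainbow copy of $H$ appears under each proper
edge-colouring of $G$, and $\prb H$ for the threshold of this
\emph{anti-Ramsey} property. R\"odl and Tuza~\cite{RT} first considered
it for cycles, and the following upper bound holds in general.

\begin{theorem}[Kohayakawa, Konstadinidis and Mota~\cite{KKM}]
  \label{thm:upper}
  For each graph $H$ there is $C>0$ such that $G(n,p)\rbto H$ with high
  probability whenever $p\ge Cn^{-1/m^{(2)}(H)}$.
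\end{theorem}

This bound is not tight for all $H$~\cite{KKM2}. Nenadov, Person,
\v Skori\'c and Steger~\cite{NPSS} matched it for long cycles and for
$K_k$ with $k\ge19$, and Kuperwasser~\cite{Ku} did so for all $H$ with
$m^{(2)}(H)\ge19$. The smaller complete graphs are covered by the
theorem that we reprove here.

\begin{theorem}[Kohayakawa, Mota, Parczyk and Schnitzer~\cite{KMPS}]
  \label{thm:main}
  Let $k\ge5$. There is $c>0$ such that $G(n,p)\nrbto K_k$ with high
  probability whenever $p\le cn^{-1/m^{(2)}(K_k)}$. Moreover,
  $\prb{K_4}=n^{-7/15}\ll n^{-1/m^{(2)}(K_4)}$.
\end{theorem}

Our proof gives $c=1/5$ for every $k\ge5$. It relies on two outside
results only: Vizing's theorem~\cite{Vi}, that a graph of maximum
degree $\Delta$ has a proper edge-colouring with $\Delta+1$ colours,
and Bollob\'as's threshold for small subgraphs
(Theorem~\ref{thm:small} below).

\subsection{Reduction to a deterministic problem}

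Join two copies of $K_k$ in a graph $G$ if they share an edge. A
\emph{$K_k$-component} of $G$ is the union of the copies in one
connected component of this auxiliary graph. The $K_k$-components are
edge-disjoint, and each copy of $K_k$ lies in exactly one of them. We
may colour them with disjoint sets of colours and give every other edge
a colour of its own. Hence $G\nrbto K_k$ as soon as $C\nrbto K_k$ for
every $K_k$-component $C$, and the first part of
Theorem~\ref{thm:main} follows from the next two lemmas.

\begin{lemma}\label{lem:random}
  Let $k\ge5$ and $p\le\frac15n^{-2/(k+1)}$. With high probability,
  every $K_k$-component $C$ of $G(n,p)$ has $m(C)\le(k+1)/2$.
\end{lemma}

\begin{lemma}\label{lem:colour}
  If $k\ge5$ and $m(G)\le(k+1)/2$, then $G\nrbto K_k$.
\end{lemma}

Reductions of this kind are known~\cite{NPSS,BHHLM}, and~\cite{KMPS}
quotes the one from~\cite{NPSS}. We include a proof of
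Lemma~\ref{lem:random} only for completeness; it is the exploration
argument of Kuperwasser and Samotij~\cite{KS}, specialised to complete
graphs.

The difficulty lies in Lemma~\ref{lem:colour}. In~\cite{KMPS} it is
proved under the strict inequality $m(G)<(k+1)/2$, which, as noted
in~\cite{Ku}, gives the range $p\ll n^{-2/(k+1)}$. That proof deletes a
vertex of minimum degree, colours what is left, and extends the
colouring. To make the extension possible it tracks five types of
partial colouring, and it needs a separate analysis when the deletion
splits a $K_k$-component.

We keep from~\cite{KMPS} the deletion of a vertex $v$ of minimum
degree, the description of its neighbourhood and the use of a linear
potential, but we colour in the opposite order. We \emph{first} give
one new colour to a matching of two or three edges, as is done for
pairs of edges in~\cite{NPSS}, chosen so that no $K_k$ through $v$ is
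rainbow. The rest of the graph then has to be coloured without these
edges. We pay for this restriction by counting them twice in the
density condition, and the deletion of $v$ leaves enough room to do so.
Nothing needs to be known about the colouring that the induction
returns, and connectivity plays no role. The submodularity argument
used along the way is standard in the potential method; see Kostochka
and Yancey~\cite{KY}.

Both lemmas are proved in Section~\ref{sec:large}, and $K_4$ is treated
in Section~\ref{sec:four}.

\section{Proof of Theorem~\ref{thm:main} for $k\ge5$}\label{sec:large}

Fix $k\ge5$. For a vertex set $W$ and an edge set $F$, let $e(W)$ be
the number of edges inside $W$, and let $e_F(W)$ be the number of those
that belong to $F$.

\begin{definition}
  Let $G$ be a graph and let $M\subseteq E(G)$ be a set of
  \emph{marked} edges. The \emph{potential} of $W\subseteq V(G)$ is
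  \[
    f(W)=(k+1)|W|-2e(W)-2e_M(W).
  \]
  The pair $(G,M)$ is \emph{sparse} if $f(W)\ge0$ for all
  $W\subseteq V(G)$.
\end{definition}

A clique on $j$ vertices with no marked edge has potential $j(k+2-j)$.
Counting edges shows that, for all vertex sets $A$ and $B$,
\begin{equation}\label{eq:submodular}
  f(A\cup B)\le f(A)+f(B)-f(A\cap B)-2e(A\setminus B,B\setminus A),
\end{equation}
where $e(X,Y)$ is the number of edges between $X$ and $Y$. In a sparse
pair the left-hand side is non-negative, so
\begin{equation}\label{eq:local}
  f(A)\ge f(A\cap B)-f(B).
\end{equation}

Since $(G,\emptyset)$ is sparse exactly when $m(G)\le(k+1)/2$,
Lemma~\ref{lem:colour} is the case $M=\emptyset$ of the following
statement.

\begin{lemma}\label{lem:marked}
  If $(G,M)$ is sparse, then the unmarked edges of $G$ can be properly
  coloured so that every copy of $K_k$ in $G$ contains two edges of the
  same colour.
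\end{lemma}

\begin{proof}
  We use induction on $|G|+e(G)$; the graph with no vertices is
  trivial. Deleting edges or vertices preserves sparseness, so we may
  assume that every edge and every vertex lies in a copy of $K_k$. If
  all degrees are at least $k+1$, then $f(V(G))\ge0$ forces $G$ to be
  $(k+1)$-regular and $M$ to be empty. In this case Vizing's theorem
  gives a proper colouring with $k+2<\binom k2$ colours, and we are
  done.

  So let $v$ have degree at most $k$, and let $K$ consist of $v$ and
  its neighbours. Then $|K|\in\{k,k+1\}$. It suffices to find a
  matching $F$ of unmarked edges inside $K$ such that
  \begin{enumerate}[label=(\roman*)]
  \item\label{it:cover} every copy of $K_k$ through $v$ contains two
    edges of $F$, and
  \item\label{it:room} $f(W)\ge2e_F(W)$ for every
    $W\subseteq V(G)\setminus\{v\}$.
  \end{enumerate}
  Indeed, by~\ref{it:room} the graph $G-v$ remains sparse when its
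  edges in $F$ are also marked. Colour it by induction, give all of $F$
  one new colour, and give each remaining unmarked edge at $v$ a colour
  of its own. This colouring is proper, and by~\ref{it:cover} it has
  the required property.

  For $W\subseteq V(G)\setminus\{v\}$ we write $j=|W\cap K|$ and
  $t=e_F(W)$, so that $2t\le j\le|K|-1$. Condition~\ref{it:room} needs
  checking only when $t\ge1$.

  \medskip\noindent\textit{Case $|K|=k$.}
  Here $K$ is a clique, and any two disjoint edges in $K$
  satisfy~\ref{it:cover}. Let $\mu$ be the number of marked edges that
  lie inside $K$ but not inside $W$. By~\eqref{eq:local},
  \[
    f(W)\ge j(k+2-j)-2k+2\mu=(j-2)(k-j)+2\mu.
  \]
  As $j\le k-1$ and $k\ge5$, this gives
  \begin{equation}\label{eq:clique}
    f(W)\ge2\mu\quad\text{if }j=2,
    \qquad\text{and}\qquad
    f(W)\ge2+2\mu\quad\text{if }j\ge3.
  \end{equation}

  Suppose first that $K$ contains a marked edge. Since
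  $f(K)=2k-2e_M(K)\ge0$, at least $\binom k2-k\ge k$ edges in $K$ are
  unmarked. They form neither a star nor a triangle, so two of them are
  disjoint; let these be $F$. If no edge at $v$ is marked, we arrange
  that $F$ covers $v$, replacing an edge $ab\in F$ by $va$ if
  necessary. Now~\ref{it:room} follows from~\eqref{eq:clique}. For
  $t=1$ and $j\ge3$ this is immediate. For $t=1$ and $j=2$, the only
  edge inside $W\cap K$ is unmarked, so $\mu\ge1$. For $t=2$ we have
  $j\ge4$ and $F$ misses $v$, so some edge at $v$ is marked and again
  $\mu\ge1$.

  Now suppose that $K$ contains no marked edge, and take three
  neighbours $x,y,z$ of $v$. We claim that one of the edges $xy$ and
  $xz$ lies inside no set $W\subseteq V(G)\setminus\{v\}$ with
  $f(W)\le1$. Otherwise there are two such sets $A\supseteq\{x,y\}$ and
  $B\supseteq\{x,z\}$. By~\eqref{eq:clique} we have $z\notin A$ and
  $y\notin B$, so the edge $yz$ joins $A\setminus B$ to $B\setminus A$.
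  Then~\eqref{eq:submodular} gives $f(A\cup B)\le0$,
  contrary to~\eqref{eq:clique}. If, say, $xy$ is as claimed, then
  $F=\{xy,vz\}$ satisfies~\ref{it:room}.

  \medskip\noindent\textit{Case $|K|=k+1$.}
  Every edge at $v$ lies in a copy of $K_k$, so $v$ lies in at least
  two copies, say on $K\setminus\{x\}$ and $K\setminus\{y\}$. Thus all
  pairs in $K$ are edges, except possibly $xy$. Let $\nu\in\{0,1\}$ be
  the number of non-edges in $K$, and call a pair in $K$ \emph{blocked}
  if it is a non-edge or a marked edge. From
  $f(K)=k+1+2\nu-2e_M(K)\ge0$ we see that the number of blocked pairs
  is at most $(k+1)/2+2\nu$. This is at most $k$, with equality only if
  $k=5$ and $\nu=1$.

  Choose three disjoint pairs in $K$, one of them containing $v$,
  uniformly at random. A given pair is chosen with probability $1/k$ if
  it contains $v$, and with probability $2/\binom k2\le1/k$ otherwise.
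  So the expected number of blocked pairs chosen is at most $1$. If
  some outcome has no blocked pair, take it as $F$.
  Then~\ref{it:cover} holds, because a copy of $K_k$ through $v$ misses
  only one vertex of $K$.

  Otherwise every outcome has exactly one blocked pair, $k=5$, $\nu=1$,
  and there are five blocked pairs. As $|K|=6$, any two disjoint pairs
  occur together in some outcome. Hence the five blocked pairs
  intersect pairwise, so they form a star, and $xy$ is one of them.
  Therefore $K\setminus\{x,y\}$ is a $4$-clique with no marked edge,
  and we let $F$ be a perfect matching of it. The only copies of $K_5$
  through $v$ are those on $K\setminus\{x\}$ and $K\setminus\{y\}$,
  so~\ref{it:cover} holds again.

  Either way $F$ covers $v$ and has at most three edges, so $t\le2$.
  By~\eqref{eq:local},
  \[
    f(W)\ge j(k+2-j)-(k+1)-2=(j-1)(k+1-j)-2.
  \]
  The term $-2$ accounts for the possible non-edge $xy$, and can be
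  dropped if $x,y\in W$, in particular if $j=k$. Thus
  $f(W)\ge k-3\ge2$ for $j=2$, while $f(W)\ge2k-6\ge4$ for
  $3\le j\le k-1$, and $f(W)\ge k-1\ge4$ for $j=k$. As $j\ge2t$, this
  proves~\ref{it:room}.
\end{proof}

It remains to bound the density of the $K_k$-components of the random
graph.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
  For a graph $H$ put $f(H)=(k+1)|H|-2e(H)$. Let $C$ be a
  $K_k$-component, and let $H\ne C$ be a subgraph of $C$ with at least
  one edge. Then some copy $Q$ of $K_k$ in $C$ shares an edge with $H$
  and is not contained in $H$. Call the passage from $H$ to $H\cup Q$ a
  \emph{step}. If $Q$ has $j$ vertices in $H$, and $a$ edges of $Q$
  between these vertices are missing from $H$, then
  \[
    f(H\cup Q)=f(H)-(j-2)(k-j)-2a.
  \]
  So a step with $j=2$ leaves $f$ unchanged. Every other step, which we
  call \emph{degenerate}, lowers $f$ by at least $1$.

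  Suppose that $m(C)>(k+1)/2$. Some subgraph of $C$ has $f<0$, and
  growing it to $C$ shows that $f(C)<0$. Now grow $C$ from a single
  copy of $K_k$, for which $f=2k$, numbering vertices and edges in
  order of appearance (with ties between edges broken
  lexicographically). In each step, let the \emph{root} be the earliest
  edge that lies in a copy of $K_k$ not yet contained in the current
  graph, and add such a copy. Stop at the first graph $H$ with
  $f(H)<0$. At most $2k+1$ steps were degenerate.

  We count the possible $H$ with $\ell$ edges, up to isomorphism. Such
  a graph has at most $\ell$ vertices and took at most $\ell$ steps. It
  is determined by the sequence of roots together with, for each
  degenerate step, its position and its set of old vertices. The
  numbers of the roots form a non-decreasing sequence in
  $\{1,\dots,\ell\}$, for which there are at most
  $\binom{2\ell}{\ell}\le4^\ell$ choices. There are at most $\ell^D$
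  choices for the remaining data, where $D$ depends only on $k$. Each
  such $H$ appears in $G(n,p)$ with probability at most
  \[
    n^{|H|}p^\ell\le5^{-\ell}n^{f(H)/(k+1)}\le5^{-\ell}n^{-1/(k+1)}.
  \]
  The probability that any of them appears is therefore at most
  $n^{-1/(k+1)}\sum_{\ell\ge1}\ell^D(4/5)^\ell=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $K_4$}\label{sec:four}

The upper bound on $\prb{K_4}$ is that of~\cite{KMPS}. Let $J$ consist
of a triangle $abc$ and four further vertices, each joined to $a$, $b$
and $c$ only. Colour $J$ properly. For the $K_4$ on $\{a,b,c,w\}$ not
to be rainbow, one of $wa$, $wb$, $wc$ must have the colour of the
opposite side of the triangle. Each of these three possibilities occurs
for at most one vertex $w$, so $J\rbto K_4$. A subgraph of $J$ that
misses a vertex of the triangle has fewer than twice as many edges as
vertices, and so $m(J)=\max_{i\le4}(3+3i)/(3+i)=15/7$. The next theorem
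now shows that $G(n,p)\rbto K_4$ with high probability when
$p\gg n^{-7/15}$.

\begin{theorem}[Bollob\'as~\cite{Bo}]\label{thm:small}
  If $H$ is a graph with at least one edge, then $n^{-1/m(H)}$ is a
  threshold for $G(n,p)$ to contain a copy of $H$.
\end{theorem}

If $p\ll n^{-7/15}$, then by the same theorem $G(n,p)$ satisfies the
hypothesis of the following lemma with high probability. The lemma thus
completes the proof of Theorem~\ref{thm:main}. Its potential comes
from~\cite{KMPS}, and similar step-by-step descriptions of
$K_4$-components are used in~\cite{ADHL}. The colouring is again chosen
in reverse order.

\begin{lemma}\label{lem:four}
  Suppose that $7e(W)<15|W|$ for every non-empty set $W$ of at most
  $12$ vertices of $G$. Then $G\nrbto K_4$.
\end{lemma}

\begin{proof}
  We may assume that $G$ is a single $K_4$-component. We may also
  assume that $|G|\ge6$, since $K_5$ has a proper edge-colouring with
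  five colours. Put $g(W)=15|W|-7e(W)$.

  Let $U_0$ be the vertex set of a copy $Q_0$ of $K_4$, so that
  $g(U_0)=18$. While $U_{i-1}\ne V(G)$, some copy of $K_4$ has one or
  two vertices outside $U_{i-1}$, because $G$ is a $K_4$-component. Let
  $Q_i$ be such a copy, with only one vertex outside if possible, and
  set $U_i=U_{i-1}\cup V(Q_i)$. A one-vertex step adds at least three
  edges and lowers $g$ by at least $6$. A two-vertex step adds at least
  five edges and lowers $g$ by at least $5$. Four steps would give a
  set of at most $12$ vertices with $g<0$. So the process ends after
  $s\le3$ steps, and $g$ drops by at most $17$ in total. In particular,
  there are at most two one-vertex steps.

  We claim that $Q_0,\dots,Q_s$ are the only copies of $K_4$. Suppose
  that another copy lies inside $U_i$ but not inside $U_{i-1}$. If step
  $i$ adds one vertex, then this vertex has at least four neighbours in
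  $U_{i-1}$, and $g$ drops by at least $13$. This leaves no room for
  any other step, so $|G|=5$, a contradiction. If step $i$ adds two
  vertices, then by the choice of $Q_i$ the other copy contains both.
  They then have at least three common neighbours in $U_{i-1}$, and $g$
  drops by at least $19$, which is also impossible.

  We now choose edge-disjoint perfect matchings $F_s,\dots,F_0$ of
  $Q_s,\dots,Q_0$, in this order. Let $t_i$ be the number of edges of
  $F_{i+1}\cup\dots\cup F_s$ inside $U_i$. We ensure that $t_i$ is at
  most the number of one-vertex steps after step $i$. Then $t_i\le2$,
  so one of the three edge-disjoint perfect matchings of $Q_i$ is still
  available as $F_i$. If step $i$ adds one vertex, any available choice
  gives $t_{i-1}\le t_i+1$. If it adds two vertices, then two of the
  perfect matchings of $Q_i$ have no edge inside $U_{i-1}$. If one of
  these is available, we take it and get $t_{i-1}\le t_i$. If neither
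  is, then $t_i=2$ and both edges counted by $t_i$ have an end outside
  $U_{i-1}$, so taking the third matching gives $t_{i-1}=1$.

  Finally, give both edges of $F_i$ the colour $i$, and give every
  other edge a colour of its own. This colouring is proper and has no
  rainbow $K_4$.
\end{proof}

\end{document}
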